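\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Rigidity for sub-Bergman kernels]{A short proof of rigidity for
determinantal point processes with sub-Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Wang proved that the determinantal point process on the unit disc with
kernel
\[
K_\Lambda(z,w)=\sum_{n\in\Lambda}(n+1)z^n\bar w^n
\]
is number rigid when $\sum_{n\in\Lambda}z^n$ is a Bloch function, and also for
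almost every $\Lambda$ in a natural random model. We derive both theorems, and a
more general criterion, from an elementary bound on the covariance of the numbers
of points in two concentric discs.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the two
theorems of Qiu and Wang \cite{QW} on \emph{number rigid} determinantal point
processes in the unit disc.

\subsection{Determinantal point processes and rigidity}

Let $m$ be the normalized Lebesgue measure on the unit disc $\D$. A simple point
process on $\D$ is a random locally finite subset $X\subset\D$. It is determinantal
with kernel $K$ if, for every $k\ge1$ and every Borel function $F\ge0$ on $\D^k$,
\[
\E\sum_{\substack{z_1,\dots,z_k\in X\\ \text{distinct}}}F(z_1,\dots,z_k)
=\int_{\D^k}F(z_1,\dots,z_k)\det\big[K(z_i,z_j)\big]_{i,j=1}^k\,dm^{\otimes k}.
\]
By the Macchi--Soshnikov theorem \cite{M,S}, the kernel of any locally trace class
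orthogonal projection on $L^2(\D,m)$ defines such a process, uniquely in law.

Write $\#A$ for the number of points of $X$ in a Borel set $A$. If $A\subset A'$ are
relatively compact, then $\#A\cdot\#A'$ equals $\#A$ plus the number of pairs of
distinct points of $X$ in $A\times A'$. For Hermitian $K$, the cases $k=1,2$ of the
definition therefore give
\begin{equation}\label{eq-cov}
\Cov(\#A,\#A')=\int_A K(z,z)\,dm(z)-\int_A\int_{A'}|K(z,w)|^2\,dm(w)\,dm(z).
\end{equation}
This is the only property of determinantal processes that the proof uses.

The process is \emph{number rigid} if, for each relatively compact Borel set
$B\subset\D$, the variable $\#B$ is measurable with respect to the completion of
\[
\mathcal F_{\D\setminus B}=\sigma\big(\#A:\ A\subset\D\setminus B\text{ Borel}\big).
\]
The notion comes from the work of Ghosh \cite{G} on the sine process and of Ghosh
and Peres \cite{GP} on the Ginibre process and on Gaussian zeros. Further rigid
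examples include the Airy, Bessel and Gamma processes (Bufetov \cite{B}) and a
class of radial processes in the plane (Ghosh and Krishnapur \cite{GK}). On the
disc, the Bergman kernel $(1-z\bar w)^{-2}$ gives a process that is not rigid, by a
theorem of Holroyd and Soo \cite{HS}; Bufetov, Fan and Qiu \cite{BFQ} extended this
to a large class of weighted Bergman kernels. Qiu and Wang \cite{QW} discovered that
rigidity appears when only a sparse set of monomials is kept in the Bergman kernel.

\subsection{Statements of the results}

For $\Lambda\subset\N=\{0,1,2,\dots\}$, put
\[
K_\Lambda(z,w)=\sum_{n\in\Lambda}(n+1)z^n\bar w^n,
\qquad f_\Lambda(z)=\sum_{n\in\Lambda}z^n .
\]
The \emph{sub-Bergman kernel} $K_\Lambda$ projects $L^2(\D,m)$ orthogonally onto the
closed span of $\{z^n:n\in\Lambda\}$. Let $\PP_\Lambda$ be the corresponding
determinantal process. The Bloch space $\mathcal B$ consists of the holomorphic
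functions $f$ on $\D$ for which $\|f\|_{\mathcal B}=\sup_{z\in\D}(1-|z|)|f'(z)|$ is
finite. The two statements to be proved are Theorems 1.1 and 1.3 of \cite{QW}.

\begin{theorem}[Qiu and Wang]\label{thm-bloch}
If $\Lambda\subset\N$ and $f_\Lambda\in\mathcal B$, then $\PP_\Lambda$ is number
rigid.
\end{theorem}

\begin{theorem}[Qiu and Wang]\label{thm-random}
Let $(\xi_n)_{n\ge0}$ be independent $\{0,1\}$-valued random variables with
$\E\xi_n=1/(n+1)$, and let $\Lambda_\xi=\{n:\xi_n=1\}$. Then $\PP_{\Lambda_\xi}$ is
number rigid for almost every $\xi$.
\end{theorem}

We obtain both from one condition on the function
\[
g_\Lambda(t)=K_\Lambda(\sqrt t,\sqrt t)=\sum_{n\in\Lambda}(n+1)t^n,
\qquad 0\le t<1 .
\]

\begin{proposition}\label{prop-main}
The process $\PP_\Lambda$ is number rigid whenever
\begin{equation}\label{eq-cond}
\liminf_{t\to1^-}\,(1-t)\,g_\Lambda(t)<\infty .
\end{equation}
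\end{proposition}

The only earlier proof of the two theorems that we know is the one in \cite{QW}. It
bounds the variance of a radial linear statistic by a singular double integral,
using in the Bloch case the description of $\mathcal B$ by second derivatives. Its
main step is to make that integral small: a cutoff function is built from the
Poincar\'e metric, and the integral is estimated region by region with M\"obius
substitutions. Here we simply count points in discs. The covariances of these counts
are explicit, and the inequality $1-t^{n+1}\le(n+1)(1-t)$ and a geometric series
take the place of the integral estimate.

The general tools are not new. Recovering $\#B$ from linear statistics of small
variance is the method of Ghosh and Peres \cite{G,GP}, which \cite{QW} also follows.
Averaging weakly correlated statistics of bounded variance over many scales is a
device used in \cite{HS,G}. The link between bounded number variance and rigidity in
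one dimension goes back to Aizenman and Martin \cite{AM}; see the survey \cite{GL}.
The identity in Lemma~\ref{lem-key} can also be read off from the independence of
the moduli of the points, due to Kostlan \cite{K} for the Ginibre ensemble and
proved in general in \cite[Theorem~26]{HKPV}. Finally, in the Bloch case our average
may be viewed as a staircase version of the cutoff in \cite{QW}, and in the random
case we take a first moment in $\xi$, as is done there.

\section{Rigidity of DPP by counting points in discs}

For $0<t<1$, let
\[
D_t=\{z\in\D:|z|^2\le t\},\qquad N_t=\#D_t .
\]
We need one estimate, which is verified in Section~\ref{sec-lemma}.

\begin{lemma}\label{lem-key}
For every $\Lambda\subset\N$ and all $0<s\le t<1$, we have, under $\PP_\Lambda$,
\[
\Cov(N_s,N_t)=\sum_{n\in\Lambda}s^{n+1}(1-t^{n+1})\le(1-t)\,g_\Lambda(s).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-main}]
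Let $B\subset\D$ be a relatively compact Borel set. By \eqref{eq-cond}, there are
$C<\infty$ and $t_1<t_2<\cdots$ in $(0,1)$ such that $B\subset D_{t_1}$ and, for
all $j$,
\[
(1-t_j)\,g_\Lambda(t_j)\le C,\qquad 1-t_{j+1}\le\tfrac12(1-t_j).
\]
For $i\le j$, Lemma \ref{lem-key} gives
\[
\Cov(N_{t_i},N_{t_j})\le(1-t_j)\,g_\Lambda(t_i)
\le C\,\frac{1-t_j}{1-t_i}\le C\,2^{-(j-i)} .
\]
Consider the $\mathcal F_{\D\setminus B}$-measurable random variables
\[
Y_k=\frac1k\sum_{j=1}^k\Big(\E N_{t_j}-\#(D_{t_j}\setminus B)\Big),\qquad k\ge1 .
\]
Since $N_{t_j}=\#B+\#(D_{t_j}\setminus B)$, we have
$\#B-Y_k=\frac1k\sum_{j=1}^k(N_{t_j}-\E N_{t_j})$. Hence
\[
\E\big[(\#B-Y_k)^2\big]=\frac1{k^2}\sum_{i,j=1}^k\Cov(N_{t_i},N_{t_j})
\le\frac{C}{k^2}\sum_{i,j=1}^k2^{-|i-j|}\le\frac{3C}{k}.
\]
A subsequence of $(Y_k)$ therefore converges to $\#B$ almost surely, so $\#B$ is
measurable with respect to the completion of $\mathcal F_{\D\setminus B}$.
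\end{proof}

\subsection{Rigid kernels from Bloch functions}

\begin{proof}[Proof of Theorem \ref{thm-bloch}]
For $0<t<1$ we have $g_\Lambda(t)=tf_\Lambda'(t)+f_\Lambda(t)$ and
$f_\Lambda(t)\le1/(1-t)$. Thus
$(1-t)\,g_\Lambda(t)\le\|f_\Lambda\|_{\mathcal B}+1$, and
Proposition~\ref{prop-main} applies.
\end{proof}

\begin{remark*}
Condition \eqref{eq-cond} is much weaker than the Bloch condition, which by
\cite[Proposition~1.2]{QW} forces $\Lambda$ to be a finite union of lacunary sets.
Suppose only that $\Lambda$ misses $[M,M^3)$ for infinitely many integers $M\ge2$.
For such $M$ and $t=1-M^{-2}$,
\[
(1-t)\,g_\Lambda(t)\le\frac1{M^2}\sum_{n<M}(n+1)+(1-t)\sum_{n\ge M^3}(n+1)t^n
\le1+(M^3+M^2)e^{-M},
\]
so $\PP_\Lambda$ is number rigid. A set of this kind can have upper density one.
\end{remark*}

\subsection{Rigid kernels from random sets}

\begin{proof}[Proof of Theorem \ref{thm-random}]
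Let $\E_\xi$ denote the expectation over $\xi$. For $0<t<1$,
\[
\E_\xi\big[(1-t)\,g_{\Lambda_\xi}(t)\big]
=(1-t)\sum_{n=0}^\infty\frac{n+1}{n+1}\,t^n=1 .
\]
By Fatou's lemma along $t_j=1-2^{-j}$, the variable
$\liminf_{j}(1-t_j)\,g_{\Lambda_\xi}(t_j)$ has expectation at most $1$. So
$\Lambda_\xi$ satisfies \eqref{eq-cond} almost surely, and
Proposition~\ref{prop-main} applies.
\end{proof}

Note that the independence of the $\xi_n$ was not used.

\section{Proof of Lemma \ref{lem-key}}\label{sec-lemma}

In polar coordinates one finds, for $n,l\in\N$,
\[
(n+1)\int_{D_t}z^n\bar z^{\,l}\,dm(z)=\delta_{nl}\,t^{n+1}.
\]
The series defining $K_\Lambda$ converges absolutely and uniformly on
$D_t\times D_t$, so we may integrate term by term to get
\begin{gather*}
\int_{D_s}K_\Lambda(z,z)\,dm(z)=\sum_{n\in\Lambda}s^{n+1},\\
\int_{D_s}\int_{D_t}|K_\Lambda(z,w)|^2\,dm(w)\,dm(z)
=\sum_{n\in\Lambda}s^{n+1}t^{n+1}.
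\end{gather*}
By \eqref{eq-cov}, the difference of these two sums is $\Cov(N_s,N_t)$, which is the
identity in the lemma. The inequality follows from $s^{n+1}\le s^n$ and
$1-t^{n+1}\le(n+1)(1-t)$. \qed

\end{document}
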